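\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Symmetric magic squares and unimodal $h^*$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $h^*$-vector of the polytope of symmetric doubly stochastic
$n \times n$ matrices is symmetric by a theorem of Stanley.
We prove that it is unimodal for every $n$, which settles a problem
left open by Davis. This is a case of a unimodality theorem for magic
labelings of finite graphs.
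\end{abstract}

\maketitle

\section*{Introduction}

Let $\PP \subset \RR^N$ be a rational convex polytope of dimension
$d-1$. Its \emph{denominator} is the least integer $q>0$ for which the
vertices of $q\PP$ lie in $\ZZ^N$. The Ehrhart series of $\PP$ has the
form
\[
\sum_{j \geq 0} |j\PP \cap \ZZ^N| \, \lambda^j
= \frac{h^*_0 + h^*_1\lambda + \cdots + h^*_m \lambda^m}
       {(1-\lambda^q)^{d}}, \qquad h^*_m \neq 0,
\]
and $(h^*_0, \ldots, h^*_m)$ is called the \emph{$h^*$-vector} of $\PP$.
It is \emph{symmetric} if $h^*_i = h^*_{m-i}$ for all $i$, and
\emph{unimodal} if
$h^*_0 \leq \cdots \leq h^*_k \geq \cdots \geq h^*_m$ for some $k$.
We use the same words for the corresponding polynomial.

Athanasiadis \cite{Ath} proved Stanley's conjecture that the
$h^*$-vector of the polytope of doubly stochastic matrices is unimodal.
Bruns and R\"omer \cite{BR} extended this to Gorenstein lattice
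polytopes with a regular unimodular triangulation. Adiprasito,
Papadakis, Petrotou and Steinmeyer \cite{APPS, APP} then proved it for
all Gorenstein lattice polytopes with the integer decomposition
property.

These theorems do not apply to the polytope $\Sigma_n$ of
\emph{symmetric} doubly stochastic $n \times n$ matrices, whose
denominator is $2$ for $n \geq 3$. The integer points of $j\Sigma_n$ are
the symmetric magic squares with line sum $j$; write $S_n(j)$ for their
number. Stanley \cite{Sta73, Sta76} showed that the $h^*$-vector of
$\Sigma_n$ is symmetric. The problem of whether it is always unimodal
was studied by Davis \cite{Dav} and left open. He proved that the lattice
polytope $2\Sigma_n$ has the integer decomposition property, and that
for $n \geq 2$ it is Gorenstein exactly when $n$ is even. Thus the
subsequence $(h^*_0, h^*_2, h^*_4, \ldots)$, which is the $h^*$-vector of
$2\Sigma_n$, is known to be unimodal for even $n$. For a different family
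of half-integral polytopes, the fractional stable set polytopes,
unimodality is proved in \cite{HHO}.

We show that the $h^*$-vectors of $\Sigma_n$ and of $2\Sigma_n$ are
unimodal for every $n$ (Corollary \ref{davis}). This follows from a
theorem on magic labelings which covers all regular graphs of odd degree
with a perfect matching, and all regular graphs of even degree with two
disjoint perfect matchings (Theorem \ref{graphs}).

For $\Sigma_n$ we prove more. Let $n \geq 3$, and put
$b_n = \binom{n-1}{2}$ for odd $n$ and $b_n = \binom{n-2}{2}$ for even
$n$. By \cite{Sta76} there is a polynomial $V_n$ with
\begin{equation}
\label{Vn}
\sum_{j \geq 0} S_n(j)\lambda^j
= \frac{V_n(\lambda)}{(1-\lambda)^{\binom{n}{2}+1}(1+\lambda)^{b_n}},
\end{equation}
and by Jia \cite{Jia} this fraction is in lowest terms. The
$h^*$-polynomial of $\Sigma_n$ is $(1+\lambda)^nV_n$ for odd $n$ and
$(1+\lambda)^{2n-2}V_n$ for even $n$. Theorem \ref{reduced} says that
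$(1+\lambda)V_n$ is already unimodal. We do not decide whether $V_n$
itself is unimodal, although the same theorem gives every second one of
the inequalities which this would require.

The algebraic tool is the squaring argument in characteristic $2$ of
Papadakis and Petrotou \cite{PP}, which was carried over to semigroup
rings in \cite{APPS, APP}. We give a self-contained version in which the
parameters may have different degrees, and in which only the lattice
points of one residue class modulo $2$ need to be decomposed. The
decompositions come from Petersen's $2$-factor theorem and, for Theorem
\ref{reduced} only, from the Goldberg--Seymour theorem on edge colorings.

\section{Magic labelings of finite graphs}

By a \emph{normal semigroup} of rank $d \geq 1$ we mean a set
$M = C \cap \Lambda$, where $\Lambda$ is a lattice of rank $d$ and
$C \subset \Lambda \otimes \RR$ is a pointed rational polyhedral cone of
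dimension $d$. It always comes with a homomorphism
$\deg : \Lambda \to \ZZ$ which is positive on $M \setminus \{0\}$. Write
$M_j$ for the set of elements of degree $j$, and put
$H(M,\lambda) = \sum_{j} |M_j|\lambda^j$. We call $M$ \emph{Gorenstein}
if
\[
\relint(C) \cap \Lambda = c + M
\]
for some $c \in M$. This $c$ is unique, and we call it the
\emph{Gorenstein element}.

Let $G$ be a finite graph on $[n] = \{1, \ldots, n\}$ with edge set $E$.
Multiple edges and loops are allowed. Throughout, a loop is counted
\emph{once} at its vertex, as a diagonal entry of a symmetric matrix is
counted once in its row. A \emph{magic labeling} of \emph{index} $j$ is a
vector $x \in \ZZ_{\geq 0}^E$ with $\sum_{e \ni i} x_e = j$ for all
$i \in [n]$. A magic labeling of index $1$ is called a \emph{perfect
matching}; it may use loops.

Let $M_G$ be the set of all magic labelings, and assume
$M_G \neq \{0\}$. It is a normal semigroup graded by the index. Its cone
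is spanned by the polytope
\[
\PP_G = \Bigl\{ x \in \RR_{\geq 0}^E :
\sum_{e \ni i} x_e = 1 \text{ for all } i \in [n] \Bigr\},
\]
and $H(M_G,\lambda)$ is the Ehrhart series of $\PP_G$. For
$x, y \in M_G$, one has $x - y \in M_G$ if and only if $x \geq y$
entrywise.

\begin{Example}
\label{regular}
(a) Suppose that $G$ is regular of degree $r \geq 1$. Then
$c = (1, \ldots, 1)$ is a magic labeling of index $r$, and the relative
interior of the cone consists of its points with all entries positive.
Hence $M_G$ is Gorenstein with Gorenstein element $c$.

(b) Let $K_n^\circ$ be the complete graph on $[n]$ with one loop at each
vertex. It is regular of degree $n$. Its magic labelings are the
symmetric magic squares, and its perfect matchings are the symmetric
permutation matrices. Thus $\PP_{K_n^\circ} = \Sigma_n$, the rank is
$\binom{n}{2}+1$, and the Gorenstein element is the all-ones matrix $J$.
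The matrices of the $n$ involutions $i \mapsto k - i \pmod n$, where
$k \in [n]$, are perfect matchings with sum $J$.
\end{Example}

The next lemma is a form of Petersen's theorem that a regular multigraph
of even degree is an edge-disjoint union of $2$-factors \cite{Pet}.
Compare \cite{Sta73, Dav}.

\begin{Lemma}
\label{petersen}
A magic labeling of index $2k$ is a sum of $k$ magic labelings of index
$2$. In particular, the denominator of $\PP_G$ is $1$ or $2$.
\end{Lemma}

\begin{proof}
Let $x$ have index $2k$. Take $x_e$ copies of each edge $e$, and regard
the copies of loops as half-edges. Their number is even, since it is
congruent to $2kn$ modulo $2$. Join them in pairs arbitrarily. The result
is a $2k$-regular multigraph in the usual sense, in which two joined
half-edges at the same vertex contribute $2$ to its degree. Split it into
$k$ two-factors and cut the joined half-edges apart again. This gives the
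decomposition.

If $z$ is a vertex of $\PP_G$, choose $k \geq 1$ such that $2kz$ is
integral. Then the vertex $2z$ of $2\PP_G$ is an average of integer
points of $2\PP_G$, so it is one of them.
\end{proof}

A decomposition into perfect matchings is an edge coloring. We will use
the following theorem, which was conjectured by Goldberg and by Seymour.

\begin{Theorem}[Chen--Jing--Zang \cite{CJZ}]
\label{GS}
Let $\Gamma$ be a finite multigraph without loops and $t$ a positive
integer. Suppose that every vertex has degree at most $t-1$, and that
every vertex set $U$ of odd cardinality $|U| \geq 3$ spans at most
$t(|U|-1)/2$ edges. Then the edges of $\Gamma$ can be partitioned into
$t$ (possibly empty) matchings.
\end{Theorem}

For a symmetric $n \times n$ matrix $X = (x_{ik})$ and $U \subset [n]$,
put
\[
\beta_X(U) = \sum_{i \in U} x_{ii}
+ \sum_{i \in U,\ k \notin U} x_{ik}.
\]
This is additive in $X$, and $\beta_J(U) = |U|\,(n+1-|U|)$.

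\begin{Corollary}
\label{involutions}
Let $X$ be a symmetric magic square of index $t$ whose diagonal entries
are all positive. If $\beta_X(U) \geq t$ for every $U \subset [n]$ of odd
cardinality $|U| \geq 3$, then $X$ is a sum of $t$ symmetric permutation
matrices.
\end{Corollary}

\begin{proof}
Let $\Gamma$ be the multigraph on $[n]$ with $x_{ik}$ edges between $i$
and $k$ for $i \neq k$. The vertex $i$ has degree $t - x_{ii} \leq t-1$,
and $U$ spans $(t|U| - \beta_X(U))/2$ edges. By Theorem \ref{GS}, the
edges of $\Gamma$ can be partitioned into $t$ matchings. Each matching
defines an involution, which fixes the uncovered vertices. The vertex $i$
is uncovered in exactly $x_{ii}$ of the matchings, so the matrices of
these involutions add up to $X$.
\end{proof}

\section{Gorenstein semigroup rings}

In this section $M = C \cap \Lambda$ is a Gorenstein normal semigroup of
rank $d$ with Gorenstein element $c$. For a field $K$, the semigroup ring
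$K[M]$ has the basis $\{x^u : u \in M\}$ and is graded by
$\deg x^u = \deg u$. It need not be generated in degree $1$. By theorems
of Hochster and of Danilov and Stanley \cite[Theorem 6.3.5]{BH}, it is
Cohen--Macaulay of dimension $d$, and its graded canonical module is the
principal ideal generated by $x^c$.

We need the following fact, which is also used in \cite[(2.2)]{LT}:
\begin{equation}
\label{parity}
u \in \Lambda \text{ and } 2u + c \in M
\quad \Longrightarrow \quad u \in M.
\end{equation}
Indeed, $2(u+c) = (2u+c)+c$ lies in $\relint(C)$. Hence so does $u + c$,
and therefore $u + c \in c + M$.

Given positive integers $e_1, \ldots, e_k$, we say that $p \in M$ is
\emph{$(e_1, \ldots, e_k)$-admissible} if
\[
2p + c = m + u_1 + \cdots + u_k
\]
for some $m \in M$ and $u_i \in M_{e_i}$.

\begin{Theorem}
\label{lefschetz}
Let $e_1, \ldots, e_d$ be positive integers such that every element of
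$M$ of sufficiently large degree is $(e_1, \ldots, e_d)$-admissible. Put
$s = e_1 + \cdots + e_d - \deg c$.

{\em (a)} One has
\[
H(M,\lambda) = \frac{w_0 + w_1\lambda + \cdots + w_s\lambda^s}
{(1-\lambda^{e_1}) \cdots (1-\lambda^{e_d})}
\]
with $w_i = w_{s-i} \geq 0$ for all $i$.

{\em (b)} Let $e_0$ and $j$ be positive integers such that every element
of $M_j$ is $(e_0, e_1, \ldots, e_d)$-admissible. Then
$w_j \leq w_{j-e_0}$, where $w_i = 0$ for $i<0$ and for $i>s$.
\end{Theorem}

\begin{proof}
Fix $e_0$, which may be arbitrary for (a). Take an indeterminate
$\xi_{i,u}$ for each $0 \leq i \leq d$ and $u \in M_{e_i}$, and let $K$
be the field of rational functions in these indeterminates over $\FF_2$.
Put $R = K[M]$ and
\[
\theta_i = \sum_{u \in M_{e_i}} \xi_{i,u}\, x^u \in R_{e_i},
\qquad 0 \leq i \leq d.
\]

(a) We show that $\theta_1, \ldots, \theta_d$ is a system of parameters
of $R$. Let $F \neq \{0\}$ be a face of $C$. We first claim that
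$M_{e_i} \cap F \neq \emptyset$ for at least $\dim F$ of the indices
$1 \leq i \leq d$.

Choose $p \in \relint(F) \cap \Lambda$ of large degree, and write
$2p + c = m + u_1 + \cdots + u_d$ with $m \in M$ and $u_i \in M_{e_i}$.
Since this sum lies in $\relint(C)$, no proper face of $C$ contains all
of its $d+1$ terms. Start from $F$. As long as the current face is not
$C$, select a term outside it, and pass to the smallest face containing
both. At most $d - \dim F$ terms are selected. Let $y$ be their sum and
$y'$ the sum of the other terms. Then $p + y \in \relint(C)$, so
$p + y = c + m'$ with $m' \in M$. Hence
\[
y' + m' = (2p + c - y) + (p + y - c) = 3p \in F.
\]
As $F$ is a face, every term which was not selected lies in $F$. This
proves the claim.

Over $\overline{\FF}_2$, the affine toric variety of $M$ is the disjoint
union of torus orbits $O_F$, one for each face $F$ of $C$. One has
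$\dim O_F = \dim F$, and $x^u$ is nonzero at a point of $O_F$ exactly
when $u \in F$. Let $\Xi$ be the affine space with coordinates
$\xi_{i,u}$, $1 \leq i \leq d$. For $F \neq \{0\}$, let
$Z_F \subset O_F \times \Xi$ be defined by
$\theta_1 = \cdots = \theta_d = 0$. Over each point of $O_F$ these are
linear equations in disjoint sets of variables, and at least $\dim F$ of
them are nontrivial. Thus $\dim Z_F \leq \dim \Xi$.

The grading defines an action of the multiplicative group, whose orbits
in $O_F$ have dimension $1$. It preserves the fibers of $Z_F \to \Xi$.
The image of $Z_F$ therefore has dimension less than $\dim \Xi$, and it
misses the generic point of $\Xi$. So the only common zero of
$\theta_1, \ldots, \theta_d$ over $\overline{K}$ is the point
$O_{\{0\}}$, as required.

Since $R$ is Cohen--Macaulay with canonical module $R(-\deg c)$, the
sequence $\theta_1, \ldots, \theta_d$ is regular and
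$A = R/(\theta_1, \ldots, \theta_d)$ is an Artinian Gorenstein algebra
with socle in degree $s$. In particular, $\dim_K A_s = 1$ and the
multiplication $A_i \times A_{s-i} \to A_s$ is a perfect pairing. This
gives (a), with $w_i = \dim_K A_i$.

(b) It suffices to prove that
$x^p \in (\theta_0, \theta_1, \ldots, \theta_d)$ for each $p \in M_j$,
because multiplication by $\theta_0$ then maps $A_{j-e_0}$ onto $A_j$.
Suppose that this fails for some $p$, and write
\[
2p + c = m + u_0 + u_1 + \cdots + u_d,
\qquad m \in M, \quad u_i \in M_{e_i}.
\]
Let $\delta : R \to K$ be a $K$-linear map which vanishes on
$(\theta_1, \ldots, \theta_d)$ and on $R_i$ for $i \neq s$, and which
induces an isomorphism $A_s \cong K$. By the perfect pairing, there is
$g \in R_{s-j}$ with $\delta(g x^p) \neq 0$ and $\delta(g\theta_0 f) = 0$
for all $f \in R$. The second condition means that
\begin{equation}
\label{kernel}
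g\theta_0 \in (\theta_1, \ldots, \theta_d).
\end{equation}

Define a $K$-linear map $\tilde\delta : R \to K$ by setting, for
$z \in M$,
\[
\tilde\delta(x^z) =
\begin{cases}
\delta(x^u)^2 & \text{if } z = 2u + c \text{ with } u \in \Lambda, \\
0 & \text{if } z \notin c + 2\Lambda .
\end{cases}
\]
In the first case $u \in M$ by \eqref{parity}, so the definition makes
sense. If $f = \sum_v f_v x^v \in R$, then $f^2 = \sum_v f_v^2 x^{2v}$.
Hence, for $z \in M$,
\begin{equation}
\label{square}
\tilde\delta(f^2 x^z) =
\begin{cases}
\delta(f x^u)^2 & \text{if } z = 2u + c \text{ with } u \in M, \\
0 & \text{if } z \notin c + 2\Lambda .
\end{cases}
\end{equation}
Taking $f = \theta_i$ shows that $\tilde\delta$ vanishes on the ideal
$(\theta_1^2, \ldots, \theta_d^2)$. By \eqref{kernel}, this ideal
contains $g^2 x^m \theta_0\theta_1 \cdots \theta_d$. Expanding the
product of the $\theta_i$, we obtain
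\[
0 = \sum_{(v_0, \ldots, v_d)}
\xi_{0,v_0}\xi_{1,v_1} \cdots \xi_{d,v_d} \;
\tilde\delta\bigl(g^2 x^{m + v_0 + \cdots + v_d}\bigr),
\]
where the sum runs over $M_{e_0} \times \cdots \times M_{e_d}$.

By \eqref{square}, every value of $\tilde\delta$ in this sum belongs to
the subfield of squares of $K$, which is generated over $\FF_2$ by the
$\xi_{i,u}^2$. The products $\xi_{0,v_0} \cdots \xi_{d,v_d}$ are distinct
squarefree monomials, so they are linearly independent over this
subfield. Hence all these values of $\tilde\delta$ are zero. For
$(v_0, \ldots, v_d) = (u_0, \ldots, u_d)$ we get
\[
0 = \tilde\delta(g^2 x^{2p+c}) = \delta(g x^p)^2,
\]
which contradicts the choice of $g$.
\end{proof}

We now specialize to parameters of degrees $1$ and $2$. Say that
$z \in M$ \emph{contains $a$ elements of degree $1$} if
$z - (v_1 + \cdots + v_a) \in M$ for some $v_1, \ldots, v_a \in M_1$, not
necessarily distinct.

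\begin{Corollary}
\label{onetwo}
Suppose that every element of $M$ of even degree is a sum of elements of
$M_2$. Let $r = \deg c$, let $1 \leq a \leq d$ with
$a \equiv r \pmod 2$, and put $s = 2d - a - r$. Assume that $2p+c$
contains $a$ elements of degree $1$ whenever $p \in M$ and
$\deg p > s/2$.

{\em (a)} The series
$W(\lambda) = (1-\lambda)^a(1-\lambda^2)^{d-a}H(M,\lambda)$ is a
symmetric polynomial $w_0 + \cdots + w_s\lambda^s$ with nonnegative
coefficients, and $w_i \leq w_{i+2}$ for all $i < s/2$.

{\em (b)} The polynomial $(1+\lambda)^k W(\lambda)$ is symmetric and
unimodal for every $k \geq 1$.

{\em (c)} Let $j > s/2$, and suppose that $2p+c$ contains $a+2$ elements
of degree $1$ for every $p \in M_j$. Then $w_{s-j} \leq w_{s-j+1}$.
\end{Corollary}

\begin{proof}
Put $e_1 = \cdots = e_a = 1$ and $e_{a+1} = \cdots = e_d = 2$. Since $s$
is even, an integer $j > s/2$ satisfies
\begin{equation}
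\label{count}
2j + r - a \geq s + 2 + r - a = 2(d-a+1).
\end{equation}

(a) Let $p \in M_j$ with $j > s/2$, and subtract $a$ elements of degree
$1$ from $2p+c$. The remainder has even degree $2j+r-a$. By
\eqref{count}, it is a sum of at least $d-a+1$ elements of $M_2$. Thus
$p$ is $(2, e_1, \ldots, e_d)$-admissible, and hence also
$(e_1, \ldots, e_d)$-admissible. Theorem \ref{lefschetz} shows that $W$
is symmetric with nonnegative coefficients, and that $w_j \leq w_{j-2}$.
Now put $i = s-j$.

(b) Let $f = f_0 + \cdots + f_m\lambda^m$ be symmetric with nonnegative
coefficients, and put $f_{-1} = f_{m+1} = 0$. In the symmetric polynomial
$(1+\lambda)f$, the coefficient of $\lambda^{i+1}$ minus that of
$\lambda^i$ is $f_{i+1} - f_{i-1}$. So $(1+\lambda)f$ is unimodal if
$f_{i-1} \leq f_{i+1}$ for $0 \leq i \leq m/2$. This condition holds for
$W$ by (a), and it holds whenever $f$ is unimodal. The assertion follows
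by induction on $k$.

(c) After $a+2$ elements of degree $1$ are subtracted from $2p+c$, the
remainder is a sum of at least $d-a$ elements of $M_2$, again by
\eqref{count}. Thus $p$ is $(1, e_1, \ldots, e_d)$-admissible. Theorem
\ref{lefschetz} (b) gives $w_j \leq w_{j-1}$, and we apply the symmetry
of $W$.
\end{proof}

\section{Unimodal $h^*$-vectors}

By Lemma \ref{petersen}, the first hypothesis of Corollary \ref{onetwo}
holds for every semigroup $M_G$. It remains to find perfect matchings.

\begin{Theorem}
\label{graphs}
Let $G$ be a finite graph such that $M_G$ is Gorenstein of rank $d$, with
Gorenstein element $c$ of index $r$. Suppose that one of the following
holds:
\begin{enumerate}
\item[(i)] $r$ is odd and $G$ has a perfect matching;
\item[(ii)] $r$ is even and $G$ has perfect matchings $v, v'$ with
$v + v' \leq c$.
\end{enumerate}

{\em (a)} The polynomial $(1-\lambda^2)^d H(M_G,\lambda)$ is symmetric
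and unimodal. When $\PP_G$ is not a lattice polytope, this is its
$h^*$-polynomial.

{\em (b)} The $h^*$-vector of the lattice polytope $2\PP_G$ is unimodal.

In particular, {\em (a)} and {\em (b)} hold if $G$ is regular of odd
degree and has a perfect matching, or is regular of even degree and has
two disjoint perfect matchings.
\end{Theorem}

\begin{proof}
(a) In case (i), put $a = 1$ and let $v$ be a perfect matching. Since $c$
lies in the relative interior of the cone, $c_e \geq 1$ whenever
$v_e = 1$. Thus $v \leq c$. In case (ii), put $a = 2$. Here $d \geq 2$,
since $d = 1$ would give $M_G = \ZZ_{\geq 0}\,v$ and $r = 1$.

In both cases $c$ contains $a$ elements of degree $1$, and so does $2p+c$
for every $p \in M_G$. Corollary \ref{onetwo} (b) shows that
$(1-\lambda^2)^d H(M_G,\lambda) = (1+\lambda)^a W(\lambda)$ is symmetric
and unimodal.

(b) The Ehrhart series of $2\PP_G$, evaluated at $\lambda^2$, is the even
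part of $H(M_G,\lambda)$. Hence the $h^*$-vector of $2\PP_G$ consists of
the coefficients of the even powers of $\lambda$ in the polynomial of
(a). A subsequence of a unimodal sequence is unimodal.

The last assertion follows from Example \ref{regular} (a).
\end{proof}

\begin{Corollary}
\label{davis}
For every $n$, the $h^*$-vectors of $\Sigma_n$ and of $2\Sigma_n$ are
unimodal.
\end{Corollary}

\begin{proof}
For $n \leq 2$ these polytopes are lattice points or lattice segments,
and there is nothing to prove. Let $n \geq 3$. The point of $\Sigma_n$
with entries $1/2$ on the edges of a triangle and $1$ on the loops at the
other vertices is determined by its support. It is therefore a vertex,
and $\Sigma_n$ has denominator $2$. By Example \ref{regular} (b), Theorem
\ref{graphs} applies to $K_n^\circ$.
\end{proof}

Corollary \ref{onetwo} becomes stronger as $a$ grows. For even $n$, the
polynomial $V_n$ of \eqref{Vn} corresponds to $a = 2n-2$, whereas $J$
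contains only $n$ perfect matchings. The others have to be found with the
help of the summand $2p$. The diagonal of $J$ provides the one spare
color which Theorem \ref{GS} requires at each vertex.

\begin{Theorem}
\label{reduced}
Let $n \geq 3$. Put $s = (n-1)(n-2)$ if $n$ is odd and $s = (n-2)^2$ if
$n$ is even. Then $V_n(\lambda) = w_0 + \cdots + w_s\lambda^s$ is
symmetric with nonnegative coefficients, and:

{\em (a)} $w_i \leq w_{i+2}$ for all $i < s/2$;

{\em (b)} $(1+\lambda)^kV_n(\lambda)$ is unimodal for every $k \geq 1$;

{\em (c)} $w_i \leq w_{i+1}$ for all odd $i < s/2$.
\end{Theorem}

\begin{proof}
We apply Corollary \ref{onetwo} to the semigroup of symmetric magic
squares, with $c = J$, $r = n$ and $d = \binom{n}{2}+1$. Put $a = n$ if
$n$ is odd and $a = 2n-2$ if $n$ is even. Then $a \equiv r \pmod 2$,
$d - a = b_n \geq 0$ and $2d - a - r = s$. In particular $W = V_n$.

Let $p$ be a symmetric magic square of index $j > s/2$. By the
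Birkhoff--von Neumann theorem, $p = Q_1 + \cdots + Q_j$ for some
permutation matrices $Q_k$. Since $p$ is symmetric,
\[
2p = T_1 + \cdots + T_j, \qquad T_k = Q_k + Q_k^{\mathsf T},
\]
and each $T_k$ is a symmetric magic square of index $2$. Summing all
entries of $p$ gives
\begin{equation}
\label{trace}
\tr p \equiv jn \pmod 2.
\end{equation}
If $n$ is even, then $j > (n-2)^2/2 \geq n/2$. Below, $U$ denotes a
subset of $[n]$ of odd cardinality $|U| \geq 3$. The concavity of the
function $y \mapsto y(n+1-y)$ gives
\begin{equation}
\label{concave}
\beta_J(U) \geq 2n-2 \ \text{ if } |U| \leq n-1,
\qquad
\beta_J(U) \geq 3n-6 \ \text{ if } |U| \leq n-2.
\end{equation}

(a), (b) We must show that $2p+J$ contains $a$ perfect matchings. For odd
$n$ this is true of $J$ itself, by Example \ref{regular} (b). For even
$n$, put
\[
X = J + T_1 + \cdots + T_{n/2-1} \leq 2p + J.
\]
It has index $2n-2$ and a positive diagonal. Every $U$ has
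$|U| \leq n-1$, so $\beta_X(U) \geq \beta_J(U) \geq 2n-2$. By Corollary
\ref{involutions}, $X$ is a sum of $2n-2$ perfect matchings.

(c) Since $s$ is even, it suffices to show that $2p+J$ contains $a+2$
perfect matchings when $j$ is odd.

Suppose that $n$ is odd. By \eqref{trace}, some $Q_k$ has a fixed point.
The matrix $X = J + T_k \leq 2p+J$ has index $n+2$, and
$\beta_X([n]) = \tr X \geq n+2$. If $U \neq [n]$, then
$3 \leq |U| \leq n-2$. Thus $n \geq 5$, and
$\beta_X(U) \geq 3n-6 \geq n+2$ by \eqref{concave}. By Corollary
\ref{involutions}, $X$ is a sum of $n+2$ perfect matchings.

Suppose that $n$ is even. If every $Q_k$ had exactly one fixed point,
then $\tr p = j$ would be odd, against \eqref{trace}. So we may assume
that the number of fixed points of $Q_1$ is not $1$. Put
\[
X = J + T_1 + \cdots + T_{n/2} \leq 2p+J,
\]
which has index $2n$. If $3 \leq |U| \leq n-3$, then $n \geq 6$ and
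$\beta_X(U) \geq 3n-6 \geq 2n$. Now let $U = [n] \setminus \{\ell\}$. The
number $\beta_{T_1}(U)$ is even, because it equals $2|U|$ minus the sum
of the off-diagonal entries of the symmetric matrix $T_1$ in
$U \times U$. It vanishes only if $\ell$ is the unique fixed point of
$Q_1$, which we have excluded. Hence
\[
\beta_X(U) \geq \beta_J(U) + \beta_{T_1}(U) \geq (2n-2) + 2 = 2n.
\]
By Corollary \ref{involutions}, $X$ is a sum of $2n$ perfect matchings.
\end{proof}

The unimodality of $V_n$ is thus reduced to the inequalities
$w_i \leq w_{i+1}$ for even $i < s/2$, which we have not proved. They
hold for small $n$, but they do not follow from the hypotheses of
Corollary \ref{onetwo} alone.

\begin{Example}
(a) The coefficient sequences of $V_3$, $V_4$ and $V_5$ are (see
\cite{Sta76})
\begin{gather*}
(1,1,1), \qquad (1,4,10,4,1), \\
(1, 21, 222, 1082, 3133, 5722, 7013, 5722, 3133, 1082, 222, 21, 1).
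\end{gather*}
The $h^*$-vector of $\Sigma_3$ is $(1,4,7,7,4,1)$, and that of the
non-Gorenstein polytope $2\Sigma_3$ is $(1,7,4)$.

(b) Let $G$ be obtained from a single edge by attaching two triangles at
each of its two ends. In a magic labeling of index $j$, let $x$ be the
label of the original edge. In the $k$-th triangle, the two edges at the
attaching vertex carry the same label $y_k$, and the third edge carries
$j - y_k$. Hence
\[
M_G \cong \{ (x, y_1, y_2, y_3, y_4) \in \ZZ_{\geq 0}^5 :
y_1 + y_2 = y_3 + y_4 \},
\]
with index $x + 2y_1 + 2y_2$. This semigroup is Gorenstein with
$c = (1,1,1,1,1)$ of index $5$, and
\[
H(M_G,\lambda) = \frac{1+\lambda^2}{(1-\lambda)(1-\lambda^2)^3}.
\]
Corollary \ref{onetwo} applies with $a = 1$. The $h^*$-vector of $\PP_G$
is $(1,1,1,1)$, while $W = 1+\lambda^2$ is not unimodal. So the condition
$k \geq 1$ in Corollary \ref{onetwo} (b) cannot be dropped.
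\end{Example}

\end{document}
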